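# Decidability and Complexity of Timed Communicating Automata with Perfect, Lossy, and Bag Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider networks of dense-time timed automata that communicate through any mixture of perfect FIFO channels, lossy FIFO channels, and unordered channels. The age of a FIFO message can be tested on reception. We determine exactly which topologies have a decidable non-emptiness problem. Besides lossy networks and tree-like networks with one deadline channel, there is precisely one further decidable family, in which a perfect channel and a lossy channel both carry deadlines. We also settle the complexity of the lossy case, that is, of timed lossy channel systems: it is complete for the fast-growing class $\mathbf F_{\omega^{\omega^{\omega^\omega}}}$.

**Keywords:** timed automata, communicating automata, lossy channels, reachability, fast-growing complexity.

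## 1 Introduction

Finite automata that exchange messages over unbounded FIFO channels are Turing-powerful [10]. There are two classical remedies. One can restrict the communication topology, which must then be a polyforest [22]. One can also weaken the channels, so that messages may be lost [4] or reordered. For untimed processes the two remedies have been combined. The decidable topologies are known for perfect and lossy channels together [11], and for perfect and unordered channels together [15].

In *timed communicating automata* (TCA) the processes are timed automata [6]. To our knowledge, mixtures of channels have not been classified in this setting. For perfect channels, the works [20, 14, 3] led to the criterion stated by Clemente [13]: the topology should be a polyforest, and each tree should have at most one channel with inequality tests on message ages. For lossy channels every topology is decidable [2], but the complexity has remained undetermined. We classify the mixtures and determine this complexity.

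A channel is either a *bag*, which is unordered, lossless and untimed, or a FIFO *queue*, which is perfect or lossy. The receiver of a queue may always put a lower bound on the age of a message. If it may also put an upper bound, the queue *has deadlines*. If it may test the age modulo a constant, or test its fractional part, the queue is *periodic*.

We call a channel *weak* if it is a lossy queue that is not periodic, and *strong* otherwise. A *bridge* is a channel on no undirected cycle, and a *polytree* is a connected topology consisting of bridges.

**Theorem 1.** *Non-emptiness of TCA over a given topology is decidable if, and only if, every connected component satisfies one of the following conditions.*

- **(a)** *All its channels are weak.*
- **(b)** *All its queues are bridges, and at most one of them has deadlines.*
- **(c)** *It is a polytree with exactly one strong channel and exactly two channels with deadlines, one of which is the strong channel.*

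For perfect queues only (b) remains. This is the criterion of [13], with the refinement that lower bounds on ages do not count. Condition (c) is new. For example, $p\to q\to r$ with deadlines on both queues is undecidable if both are perfect [3], but decidable if one is weak. Any number of weak queues without deadlines can then be attached as a tree. One more strong channel or one more deadline channel makes the problem undecidable.

The systems of type (a) are essentially the timed lossy channel systems of [2].

**Theorem 2.** *Non-emptiness of TCA with only weak channels is $\mathbf F_{\omega^{\omega^{\omega^\omega}}}$-complete. Hardness holds for one process with one clock and five lossy self-loops, only one of which has timing constraints.*

Untimed lossy channel systems are $\mathbf F_{\omega^\omega}$-complete [12, 27], and coverability in timed-arc Petri nets is $\mathbf F_{\omega^{\omega^\omega}}$-complete [17]. Timed lossy channel systems are thus strictly harder than both.

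Our channel constraints are those of the *simple* systems of [13]. That paper also lets message clocks inherit the values of local clocks, and lets them be compared with unbounded local clocks. We do not treat these features, and we use no result of [13]. We give no complexity bound for type (c).

**Technical contribution.** A system of type (c) has two channels that act as counters with zero tests, and its perfect channel destroys monotonicity. Neither counter automata nor well-quasi-orders suffice alone, so we use two schedules of the same run. The first keeps the ends of every weak queue close in time, and makes the system monotone at certain *checkpoints*. The second turns the queues into counters, and needs only one zero-tested counter between checkpoints.

Different components interact through the total duration of a run. We prove, non-constructively, that the durations of each component are ultimately periodic, and we turn this into an algorithm.

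For Theorem 2 we observe that a timed queue stores a word of words, with one inner word per instant. We then iterate a robust ordinal notation twice.

**Related work.** Desynchronising processes and replacing queues by rendezvous are techniques from [20, 18, 14, 13]. Using a decision procedure for one zero test inside a well-quasi-order argument has a precedent in [5]. Two-counter machines with one test and one reset [16] are a close relative of type (c). Our pumping lemma uses the order on runs of [19, 9], as in [7]. The use of time stamps to detect losses is in the spirit of the undecidability of lossy channels with data [1].

The lower bound follows the forward and backward scheme of [28], and extends the differential ordinal codes of [12, 17]. The upper bound uses residuals as in [29, 27]. Complete problems for all classes indexed by towers of $\omega$ were recently obtained from nested reset counter systems [8].

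## 2 Preliminaries

We write $\lfloor a\rfloor$ and $\{a\}$ for the integer and fractional parts of $a\in\mathbb Q$.

**Orders.** Words over a quasi-order are compared by embedding: $a_1\cdots a_m\sqsubseteq b_1\cdots b_n$ if $a_i\le b_{j_i}$ for some $j_1<\dots<j_m$. Finite alphabets are ordered by equality. A sequence is *bad* if no element is below a later one. A *wqo* is a quasi-order with no infinite bad sequence.

Every order built from finite sets and $\mathbb N$ by products, finite words and subsets is a better-quasi-order [21]. Hence it is a wqo, and its downward-closed subsets form a wqo under inclusion.

**Timed communicating automata.** A *topology* is a finite directed multigraph of processes and channels. Each channel is labelled with its kind, as in Sec. 1. Self-loops and pairs of parallel channels count as cycles.

A TCA has a finite message alphabet $\Sigma$ and gives each process a timed automaton with its own clocks, an initial location and a final location. A transition has a guard, a set of clocks to reset, and at most one channel operation. Guards are conjunctions of constraints $x\sim k$ with $k\in\mathbb N$ and ${\sim}\in\{<,\le,=,\ge,>\}$.

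An operation sends a message on an outgoing channel or receives a given message from an incoming one. A reception from a queue carries a *test* with two parts.

- An interval for the age of the message, with endpoints in $\mathbb N\cup\{\infty\}$. It may be bounded only if the queue has deadlines.
- If the queue is periodic, a Boolean combination of constraints $\lfloor\mathit{age}\rfloor\equiv k \pmod m$, $\{\mathit{age}\}=0$ and $\{\mathit{age}\}\sim\{x\}$, where $x$ is a clock of the receiver.

We write $M$ for the largest constant in guards and intervals, and put $K=M+1$.

**Semantics.** Processes take transitions one at a time. A rational amount of time may pass at any moment, increasing all clocks and ages equally; as in [14], no transition is needed for this. Messages are sent with age $0$. A queue delivers its oldest message, and a bag delivers any message. A lossy queue may discard any message at any time.

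A run starts in the initial locations, with all clocks zero and all channels empty. It *accepts at time $T$* if it lasts $T$ and ends in the final locations, again with all clocks zero and all channels empty. *Non-emptiness* asks whether an accepting run exists.

A *warp* is an increasing bijection of $\mathbb Q$ that fixes $0$ and commutes with adding $1$. Applying a warp to all instants of a run preserves every guard and test.

**Counter automata.** A *counter automaton* has finite control and counters over $\mathbb N$, which can be incremented and decremented. Only the first counter can be tested for zero. Transitions may output letters, and accepting runs start and end with all counters zero. It is decidable whether an accepting run exists [23, 9].

**Fast-growing complexity.** We follow [26]. For an ordinal $0<\alpha<\varepsilon_0$ in Cantor normal form, define $\alpha(n)$ by
$$(\beta+1)(n)=\beta,\qquad(\beta+\omega^{\delta+1})(n)=\beta+\omega^\delta(n+1),\qquad(\beta+\omega^\lambda)(n)=\beta+\omega^{\lambda(n)},$$
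where $\lambda$ is a limit. The Hardy functions are $H^0(n)=n$, $H^{\beta+1}(n)=H^\beta(n+1)$ and $H^\lambda(n)=H^{\lambda(n)}(n)$. They are increasing in $n$. We put $F_\alpha=H^{\omega^\alpha}$.

The class $\mathbf F_\alpha$ consists of the problems decidable in time $F_\alpha$ composed with a function from a lower level of the hierarchy. Acceptance by Turing machines working in time $F_\alpha$ is complete for it. Throughout, $\Omega=\omega^{\omega^{\omega^\omega}}$.

## 3 Main result

We prove the "only if" direction of Theorem 1 here. The constructions use the fact that the processes share the flow of time.

**Remark (Timed vs. untimed processes).** For untimed processes, a perfect and a lossy queue from $p$ to $q$ form a decidable topology [11]. By Theorem 1 this topology is undecidable for timed processes. The proof below needs no test on message ages for it.

We first show why periodic queues count as strong.

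**Lemma 3.** *Suppose that a lossy periodic queue is accessed at integer times, that successive transmissions and successive receptions are at least $4$ apart, and that both sides end with a marker used nowhere else. Then the processes can be modified so that the queue behaves as a perfect one.*

*Proof.* The sender chooses phases $0=\theta_0<\theta_1<\dots<1$. After sending its $i$-th message at time $s$, it sends `open` at time $s+1+\theta_i$ and `close` at time $s+2+\theta_{i-1}$.

After receiving its $j$-th message at time $s'$, the receiver receives `open` at time $s'+1+\theta'_j$, for some $\theta'_j\in(0,1)$ of its choice. It then receives `close` at time $s'+2+\theta'_{j-1}$, where $\theta'_0=0$. Both receptions test $\{\mathit{age}\}=0$. A process remembers a phase in a clock that it resets on reaching $1$.

If nothing is lost, the receiver can choose $\theta'_j=\theta_j$. Conversely, the first `close` received was sent with phase $0$, so it is the first one sent. Only one message and one `open` precede it. These were therefore received, and $\theta'_1=\theta_1$. Hence the second `close` received is the second one sent, and so on until the marker. ∎

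*Proof of the "only if" direction of Theorem 1.* Fix a component that violates (a), (b) and (c). The other components stay idle. Our constructions meet the hypotheses of Lemma 3, so we treat strong queues as perfect.

**The common construction.** Choose a spanning tree $\Theta$ of the component, and a finite automaton $\mathcal B$ over a set of *instructions*. Every word accepted by $\mathcal B$ ends with a marker that occurs nowhere else.

Each channel $c\in\Theta$ gets a *weight* $\lambda_c$, which maps instructions to $\{-1,0,1\}$ and is zero unless stated otherwise. Since $\Theta$ is a tree, we can choose integer *durations* $d_p(a)\ge4$ with $d_q-d_p=\lambda_c$ for every $c:p\to q$ in $\Theta$. Weights and durations extend additively to words.

From time $0$, each process $p$ executes a word $w_p$ accepted by $\mathcal B$. To execute $a$, it receives $a$ on all its incoming channels in $\Theta$, sends $a$ on all its outgoing ones, and waits exactly $d_p(a)$. At the end it resets its clocks and stops. In a run accepting at time $T$, we thus have $d_p(w_p)=T$ for all $p$.

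Consider $c:p\to q$ in $\Theta$. If $c$ is a bag, its weight will be zero. By induction, $p$ and $q$ start their $i$-th instructions together, and only one instruction is then available to $q$. Hence $w_q=w_p$, and we put $k_c=0$.

If $c$ is a queue, then $w_q\sqsubseteq w_p$, and we put $k_c=|w_p|-|w_q|$. From $d_p(w_p)=d_q(w_q)$ we get
$$\lambda_c(w_p)=d_q(w_p)-d_q(w_q)\ge4k_c,\qquad\lambda_c(w_q)=d_p(w_p)-d_p(w_q)\ge4k_c.\tag{1}$$
So $k_c=0$ whenever $c$ is strong or has weight zero. If $k_c=0$, then $\lambda_c(w_p)=0$, and the instruction following a prefix $v$ is received with age $\lambda_c(v)\ge0$.

Call a word *balanced* for a weight if it has weight zero and all its prefixes have nonnegative weight. If a word accepted by $\mathcal B$ is balanced for every $\lambda_c$, then all processes can execute it. Simultaneous events are ordered along the edges of $\Theta$.

A strong channel $e$ can *count* a weight $\mu$.

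- If $e$ is a queue in $\Theta$, we put $\lambda_e=\mu$.
- If $e$ is a bag, its sender adds a token when $\mu(a)=1$, and its receiver removes one when $\mu(a)=-1$. We do this only when the ends of $e$ are joined in $\Theta$ by channels of weight zero, so that they execute the same word at the same times.

In both cases the ends of $e$ execute the same word, and the condition imposed by $e$ is that this word be balanced for $\mu$.

**Case 1: some queue is not a bridge.** We reduce from the undecidable problem of whether an automaton with one perfect queue can halt with empty queue. We assume that the last letter it enqueues and dequeues is a marker. Let $\mathcal B$ describe its control paths.

Take a queue $h$ that is not a bridge, strong if possible, and a tree $\Theta$ that avoids it. The sender of $h$ performs the enqueue instructions on $h$, and its receiver performs the dequeue instructions.

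If $h$ is strong, all processes execute the same word at the same times, and the simulation is exact.

Otherwise the component has a strong channel $e$, since (a) fails, and $e$ is a bag or a bridge. Let $e$ count $+1$ for each enqueue and $-1$ for each dequeue. The path in $\Theta$ between the ends of $h$ contains no bridge, so these ends remain synchronous. All processes execute the same word, which has as many dequeues as enqueues. Thus $h$ loses nothing, and the simulation is again exact.

**Case 2: all queues are bridges.** Since (b) fails, at least two queues have deadlines. We claim that two of them, $f$ and $g$, can be chosen so that both are strong, or so that there is a strong channel $e\notin\{f,g\}$. If not, every such pair contains all strong channels but is not entirely strong. There is then exactly one strong channel, and it belongs to every pair. So there are no bags and exactly two queues have deadlines, which is (c).

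We reduce from halting of a two-counter machine with both counters zero. Let $\mathcal B$ describe its control paths, and let $\lambda_f,\lambda_g$ be the effects on the two counters. The receiver of $f$ requires age $0$ for zero tests of the first counter. The receiver of $g$ does the same for the second.

If $k_f=k_g=0$, all processes execute the same word, and this word is a halting computation. This finishes the proof when $f$ and $g$ are strong.

Otherwise, let $e$ count $\lambda_f+\lambda_g$. If $e$ is a bag, the path between its ends avoids the bridges $f$ and $g$, as required. Let $w$ be the word at the ends of $e$. It differs from every $w_p$ by at most $k_f+k_g$ insertions and deletions. By (1),
$$0=\lambda_f(w)+\lambda_g(w)\ge\big(4k_f-(k_f+k_g)\big)+\big(4k_g-(k_f+k_g)\big)=2(k_f+k_g).$$
Hence $k_f=k_g=0$. Conversely, a halting computation is balanced for all three weights and yields an accepting run. ∎

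**Plan.** Sections 4 and 5 decide connected topologies of types (b) and (c). Section 6 treats type (a) and proves the upper bound of Theorem 2. Section 7 combines the components and completes Theorem 1. Section 8 proves the lower bound of Theorem 2. Three proofs are deferred to Appendix A.

## 4 Desynchronised semantics

Let $\mathcal S$ be a connected TCA of type (b) or (c).

In type (b), we replace each group of processes connected by bags with their product. Each bag becomes a family of *bag counters*, one per message, which start and end at zero. As all queues are bridges, we obtain a polytree of queues. In this case put $\Lambda=\emptyset$.

In type (c), let $e$ be the strong queue and $f$ the other queue with deadlines. Let $\Lambda$ consist of all queues except $e$. They are all weak.

We now give each process $p$ its own time $t_p$. A *local state* consists of a location, the time $t_p$, the last reset time $r_x$ of each clock of $p$, and the bag counters of $p$. The *slot* of $p$ is $\lfloor t_p\rfloor$. A *local step* is one of the following:

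- a *wait*, which increases $t_p$ within its slot;
- a *tick*, which sets $t_p$ to $\lfloor t_p\rfloor+1$;
- a transition, whose guard is evaluated on the values $t_p-r_x$.

A *desynchronised configuration* has a local state for each process and a *buffer* $w_c\in\Sigma^*$ for each $c\in\Lambda$. For every queue $c:p\to q$, the *lag* $n_c=\lfloor t_q\rfloor-\lfloor t_p\rfloor$ must be nonnegative. There are five kinds of moves.

1. *Silent.* A process takes a step with no queue operation, or sends on a lossy queue and the message is dropped.
2. *Rendezvous* on $c:p\to q$. Process $p$ sends a message and $q$ receives it. The age $t_q-t_p$ must be nonnegative and pass the test. If $c\in\Lambda$, the buffer must be empty.
3. *Put* on $c\in\Lambda$. The sender appends its message to $w_c$. This requires $n_c\ge K$.
4. *Get* on $c\in\Lambda$. The receiver takes the first letter of $w_c$, using a transition whose interval is unbounded.
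5. *Loss.* A letter disappears from a buffer.

A message that is put and later got has age greater than $M$. Its test therefore holds exactly when the interval is unbounded.

A desynchronised run starts with all times zero. It accepts at time $T$ if it ends in the final locations, with every $t_p$ and $r_x$ equal to $T$, and with empty buffers and bag counters. A run between any two configurations is *eager* if no message put during the run is later got or lost.

**Lemma 4.**

1. *$\mathcal S$ accepts at time $T$ if, and only if, some desynchronised run does. The latter can be chosen so that $n_c\le K$ throughout, for all $c\in\Lambda$.*
2. *Every desynchronised run can be replaced by an eager run with the same first and last configurations and the same local steps in each process.*

*Proof.* Given an accepting desynchronised run, sort its transitions by time. Break ties by a topological order of the polytree, and then by local order. Lose every unreceived message as soon as it is sent. The result is an accepting run of $\mathcal S$.

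For the remaining claims, we are given the local steps of each process. On each queue we are also given an order-preserving matching of transmissions with receptions, in which each pair has nonnegative age and passes its test.

In part 1, unmatched transmissions are dropped. In part 2, we drop the messages that are put and later lost, and we lose at once those initial buffer letters that are ever lost. We match a put with the get that consumes it. There remain *initial* receptions, served by the initial buffer, and *final* transmissions, whose messages stay in the buffer. The former precede all matched receptions, and the latter follow all matched transmissions.

We first interleave the two ends of one queue $c:p\to q$, ignoring the other queues. A transmission on $c$ is *storable* if it is final, or if we are in part 1, $c\in\Lambda$, and it is matched.

Process $p$ has priority and takes its next step, with two exceptions. A tick is blocked when $n_c=0$. A matched or final transmission is performed as a rendezvous if the next step of $q$ is its reception. Failing that, it is performed as a put if it is storable and $n_c\ge K$. Failing that too, it is blocked.

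When $p$ is blocked or finished, $q$ moves. We check that, unless both are finished, $q$ has a next step and this step does not receive an unsent message.

- If $p$ is blocked at a tick, both are in the same slot, which is not the last slot of $q$. Unsent messages are sent in later slots, so none is received in this one.
- If $p$ is blocked at a matched transmission, $q$ has yet to receive that message. Its next step is not that reception, nor, by FIFO order, a later one.
- If $p$ is blocked at a final transmission, all matched messages have been sent. The original put had lag at least $K$, so $q$ has ticks left.
- If $p$ is finished, all messages have been sent.

By FIFO order, gets find their message at the head of the buffer, and rendezvous find the buffer empty. In part 1 with $c\in\Lambda$, process $q$ ticks only when $n_c<K$, so $n_c\le K$ throughout.

Finally we combine these interleavings along the tree, one leaf at a time. We insert the steps of the leaf at the prescribed positions relative to its neighbour, and fuse each rendezvous pair. No step is fused twice, since a transition has only one operation. The conditions attached to a queue depend only on the relative order of the steps of its two ends, so all moves are legal. ∎

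## 5 Checkpoints and counter automata

The *shape* of a desynchronised configuration records three things:

- the locations;
- the relative order of $0$ and the fractional parts of all $t_p$ and $r_x$;
- the number $\min(\lfloor t_p\rfloor-\lfloor r_x\rfloor,K)$ for each clock $x$ of each process $p$.

There are finitely many shapes. By density, as in the region construction, configurations with the same shape, lags, bag counters and buffers have matching moves. We identify such configurations.

The test of a rendezvous on $c$ is determined by the shape, by residues of $n_c$, and by comparisons of $n_c$ with constants. An upper bound on $n_c$ is needed only if the interval is bounded. We call such a rendezvous a *deadline move*.

A *checkpoint* is a configuration with all lags at most $K$ and all bag counters zero. The checkpoints form a set
$$X=Q\times(\Sigma^*)^\Lambda,$$
where $Q$ is finite. This is a wqo. A subset of $X$ is *recognisable* if it is a finite union of sets $\{s\}\times\prod_cR_c$ with each $R_c$ regular. Upward-closed and downward-closed sets are recognisable.

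In type (b), a *segment* is any run between two checkpoints. In type (c), it is a run between two checkpoints that either has no deadline move on $e$ or consists of one such move. The *duration* of a segment is the number of ticks of some fixed process.

A deadline move on $e$ has $n_e\le M$. In the run given by Lemma 4(1), the configurations before and after such a move are therefore checkpoints. Consequently, $\mathcal S$ is non-empty exactly when a sequence of segments leads from the initial checkpoint to an accepting one. The durations of these segments add up to $\lfloor T\rfloor$.

To output checkpoints, we use letters $\tau$, $s\in Q$, $(c,\mathit{old},m)$ and $(c,\mathit{new},m)$. A word with exactly one letter $s$ *describes* a pair $(d,y)$. Here $d$ is the number of letters $\tau$. The checkpoint $y$ has first component $s$, and its buffer $w_c$ consists of the old letters of $c$ followed by the new ones.

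**Lemma 5.** *Given a recognisable $D\subseteq X$, one can construct a counter automaton whose outputs describe exactly the pairs $(d,y)$ for which a segment of duration $d$ leads from $D$ to $y$.*

*Proof.* A segment consisting of one deadline move on $e$ involves known lags and changes no buffer, so it can be handled in the finite control. For the other segments, Lemma 4(2) lets us consider only eager runs.

The automaton keeps the shape and the residues of the lags in its control. It keeps the lags and bag counters in its counters. It guesses one product $\{s\}\times\prod_cR_c$ of $D$ and loads the initial lags. At the end it outputs the final element of $Q$ and subtracts the corresponding lags.

Lower bounds on lags are checked by decrementing and restoring. Upper bounds need a zero test, but they concern only one queue: the deadline queue in type (b), and $f$ in type (c).

The initial word of each buffer is generated letter by letter with an automaton for $R_c$. Each generated letter is lost, consumed by a get, or output as old. No get on $c$ is allowed after an old letter of $c$ has been output. Puts are output as new letters. A rendezvous on $c$ is allowed only when the initial word is complete and no letter of $c$ has been output. These rules describe exactly the eager runs. ∎

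**Proposition 6.** *Non-emptiness is decidable for connected topologies of types* (b) *and* (c).

*Proof.* Non-emptiness is semi-decidable, by enumerating runs. For emptiness, enumerate the finite sets $F\subseteq X$. Check whether the upward closure ${\uparrow}F$ satisfies three conditions:

- it contains all accepting checkpoints;
- it omits the initial checkpoint;
- no segment leads from $X\setminus{\uparrow}F$ into ${\uparrow}F$.

The last condition is decidable. Apply Lemma 5 to $X\setminus{\uparrow}F$, and restrict the outputs to the regular set of words that describe an element of ${\uparrow}F$.

Such an $F$ proves emptiness. Conversely, suppose that $\mathcal S$ is empty. The checkpoints from which segments lead to acceptance form an upward-closed set, because losses are segments. Since $X$ is a wqo, this set is ${\uparrow}F$ for a finite $F$, and this $F$ passes the check. ∎

In Sec. 7 we also need to lengthen segments.

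**Lemma 7.** *For every counter automaton there are $b,\pi\ge1$ with the following property. Each output with more than $b$ letters $\tau$ is a subword of an output with exactly $\pi$ more letters $\tau$.*

## 6 Weak channels

Now let all channels of $\mathcal S$ be weak, over any topology. We return to the original semantics and encode configurations as words of words, in the manner of the regions of [2].

Let $0=\theta_0<\dots<\theta_r$ list $0$ and the fractional parts of those clock values and message ages that are at most $M$. The *code* of a configuration $\gamma$ is
$$\mathrm{enc}(\gamma)=B_0B_1\cdots B_r\in(\Gamma^*)^*.$$
For each value $j+\theta_i\le M$ with $j\in\mathbb N$, the block $B_i$ has a letter $(x,j)$ for each clock with that value. It also has a letter $(c,j,m)$ for each message $m$ of that age in queue $c$.

The block $B_0$ further lists the locations, and the clocks and messages above $M$, with $j=\infty$. Messages with the same $c$ and $j$ are listed in queue order. Otherwise the order within a block is fixed arbitrarily. The alphabet $\Gamma$ is finite, of at most exponential size.

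**Lemma 8.** *Let $\mathrm{enc}(\gamma)\sqsubseteq\mathrm{enc}(\gamma')$. For every run from $\gamma$ there is a run from $\gamma'$ with the same transitions and the same final code. The duration of the second run is the image of that of the first under a warp.*

*Proof.* The location letters force the embedding to map first block to first block. Every clock has exactly one letter in each code. Hence all letters outside the image are messages. Losing them turns $\gamma'$ into a configuration $\gamma''$ with the same code as $\gamma$.

Take the present as time $0$. Some warp maps the reset and sending times of $\gamma$ that lie in $[-M,0]$ to those of $\gamma''$. Apply it to the run. Values above $M$ remain above $M$ until reset, and no guard or test distinguishes them. ∎

Write $F_{G,\alpha}$ for the fast-growing function that starts from $G$ instead of the successor function [26].

**Lemma 9.** *There is a strictly increasing elementary function $G$ with the following property. Let $n\ge|\Gamma|$, and let $x_0,x_1,\dots$ be a bad sequence over $(\Gamma^*)^*$. If $x_i$ and all its blocks have length at most $n+i$ for every $i$, then the sequence has length at most $F_{G,\Omega}(G(n))$.*

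*Proof of the upper bound in Theorem 2.* Take an accepting run with the fewest transitions. We may assume that unreceived messages are lost as soon as they are sent. Let $\gamma_i$ be the configuration just before the $i$-th transition from the end. It contains at most $i$ messages.

If $\mathrm{enc}(\gamma_i)\sqsubseteq\mathrm{enc}(\gamma_j)$ with $i<j$, then Lemma 8 gives an accepting run with fewer transitions. So the codes form a bad sequence. By Lemma 9, the run has at most $F_{G,\Omega}(G(n))$ transitions, for some $n$ exponential in the input size.

We guess these transitions and the matching of messages, and solve the resulting difference constraints on their times. By [26, Sec. 4], the class $\mathbf F_\Omega$ is unaffected by nondeterminism, by elementary overhead, and by starting from a primitive recursive function. The problem is therefore in $\mathbf F_\Omega$. ∎

## 7 Disconnected topologies

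For a connected system of type (a), (b) or (c), define
$$L^==\{N\in\mathbb N:\text{it accepts at time }N\},\qquad L^>=\{N\in\mathbb N:\text{it accepts at some time in }(N,N+1)\}.$$
If $N\in L^>$, then by warping the system accepts at every time in $(N,N+1)$. Thus a TCA is non-empty exactly when the sets $L^=$ of its components have a common element, or their sets $L^>$ do.

**Lemma 10.** *The sets $L^=$ and $L^>$ are ultimately periodic.*

*Proof.* Let $L$ be either set. We first put all three types in a common form. We define an order $X$, a downward-closed $D_0\subseteq X$, a target $U\subseteq X$, and monotone maps $\Phi_1,\Phi_2,\dots$ on downward-closed sets.

For a sequence $\sigma=d_1\cdots d_r$ of positive integers, write $\|\sigma\|$ for its sum and $D_\sigma=\Phi_{d_r}(\cdots\Phi_{d_1}(D_0))$. We shall have
$$L=\{\|\sigma\|:D_\sigma\cap U\ne\emptyset\},\tag{2}$$
and, for every downward-closed $D$, numbers $b(D),\pi(D)\ge1$ with
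$$\Phi_d(D)\subseteq\Phi_{d+\pi(D)}(D)\qquad\text{for all }d>b(D).\tag{3}$$

In types (b) and (c), $X$ is the set of checkpoints. The set $D_0$ consists of those reached from the initial one by segments of duration zero. The set $\Phi_d(D)$ consists of those reached from $D$ by one segment of duration $d$, followed by segments of duration zero. The target consists of the accepting checkpoints with integer time for $L^=$, and with non-integer time for $L^>$. Then (2) holds. Lemmas 5 and 7 give (3): the longer output describes a larger checkpoint, from which the surplus letters can be lost.

In type (a), $X$ is the set of codes, and $D_0$ is the downward closure of the initial code. The set $\Phi_1(D)$ is the downward closure of the codes reachable from $D$ in exactly one time unit. For $d>1$ we put $\Phi_d(D)=\emptyset$. The target consists of the codes from which acceptance is possible in time $0$ for $L^=$, and in some time in $(0,1)$ for $L^>$. Lemma 8 gives (2), and (3) is trivial.

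Call $\sigma$ *$\pi$-pumpable* if for every $k\ge0$ there is $\sigma'$ with $\|\sigma'\|=\|\sigma\|+k\pi$ and $D_\sigma\subseteq D_{\sigma'}$. By monotonicity, this property passes to all extensions of $\sigma$. It holds in two situations.

- If $d>b(D_\sigma)$, then $\sigma d$ is $\pi(D_\sigma)$-pumpable, by (3).
- If $\nu$ is nonempty and $D_\sigma\subseteq D_{\sigma\nu}$, then $\sigma\nu$ is $\|\nu\|$-pumpable, by repeating $\nu$.

Build a tree of sequences, starting from the empty one. A node $\sigma$ is a leaf if $D_{\sigma'}\subseteq D_\sigma$ for some proper prefix $\sigma'$. Otherwise its children are the sequences $\sigma d$ with $d\le b(D_\sigma)$.

The downward-closed subsets of $X$ form a wqo, so the tree has no infinite branch. By König's lemma it is finite. Every sequence outside the tree extends a sequence in one of the two situations above, and only finitely many periods occur. Let $\pi$ be their product.

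By (2), every sufficiently large $N\in L$ satisfies $N+\pi\in L$. Hence $L$ is ultimately periodic. ∎

*Proof of the "if" direction of Theorem 1.* Given an ultimately periodic set $R$, we can decide whether a component satisfies $L^=\subseteq R$, and likewise for $L^>$. Extend one of its processes with a clock that marks integer times, and with a finite counter that tracks membership of the current slot in $R$. Add a last transition that checks the integrality condition, checks that the slot is outside $R$, and resets the new clock. The topology is unchanged, so Proposition 6 or Sec. 6 applies.

We run two searches in parallel. The first looks for an accepting run. The second looks for ultimately periodic sets $R_i^=\supseteq L_i^=$ and $R_i^>\supseteq L_i^>$, one pair for each component $i$, such that $\bigcap_iR_i^==\bigcap_iR_i^>=\emptyset$. Success of the second search proves emptiness. If the TCA is empty, that search succeeds by Lemma 10. ∎

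## 8 Simulating fast-growing computations

We prove the lower bound of Theorem 2. We define a very fast-growing function on words of words that is monotone under losses. We then compute it forwards and backwards with lossy queues.

**A monotone function.** Fix $k\ge1$. Let $X_0=\{0,\dots,k\}$ with its usual order. For $j=1,2$, let
$$X_j=(X_{j-1}\cup\{\#_j\})^*,$$
ordered by embedding, with $\#_j$ comparable only to itself. The *terminal* elements are $0\in X_0$ and the words of $X_j$ without the letter $\#_j$. An element below a terminal one is terminal.

A *parameter* is a pair $n=(n_1,n_2)\in\mathbb N^2$. Parameters are ordered componentwise, and $n+1$ increments both components. For non-terminal $x$ we define $x[n]$. In $X_0$, put $i[n]=i-1$. In $X_j$, write $\#$ for $\#_j$ and act on its first occurrence:
$$(\#v)[n]=v,\qquad(u\,a\,\#\,v)[n]=\begin{cases}u\,\#^{n_j+1}\,a\,v&\text{if $a$ is terminal,}\\ u\,(a[n])^{n_j+1}\,\#\,a\,v&\text{otherwise.}\end{cases}$$
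Here $a\in X_{j-1}$, and $u$ contains no $\#$. For $x\in X_2$, define
$$V(x,n)=n_1\ \text{ if $x$ is terminal},\qquad V(x,n)=V(x[n],n+1)\ \text{ otherwise}.$$
We write $\langle a\rangle$ for $a\in X_1$ used as a letter of $X_2$. Let $x_0=\langle k\,\#_1\rangle\,\#_2$.

**Lemma 11.** *The recursion defining $V$ terminates. If $k=m+1$, then $V(x_0,(m,m))\ge F_\Omega(m)$.*

**Lemma 12.** *If $x\sqsubseteq x'$ and $n\le n'$, then $V(x,n)\le V(x',n')$.*

*Proof.* We first show by induction on $j$ that, for $x\sqsubseteq x'$ in $X_j$ with $x'$ non-terminal,
$$x\sqsubseteq x'[n'],\quad\text{or}\quad x\text{ is non-terminal and }x[n]\sqsubseteq x'[n'].\tag{4}$$
This is clear for $j=0$. For $j>0$, fix an embedding of $x$ into $x'$.

Suppose that $x'=\#v'$. If the first letter is outside the image, then $x\sqsubseteq v'$. Otherwise $x=\#v$ with $v\sqsubseteq v'$. In both cases (4) holds.

Suppose that $x'=u'a'\#v'$. Both $u'a'v'$ and $u'\#v'$ embed into $x'[n']$. So we may assume that $a'$ and this $\#$ are both in the image. Then $x=ua\#v$ with $u\sqsubseteq u'$, $a\sqsubseteq a'$ and $v\sqsubseteq v'$.

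If $a'$ is terminal, so is $a$, and $x[n]\sqsubseteq x'[n']$. Otherwise apply (4) to $a\sqsubseteq a'$. Its first alternative gives $x\sqsubseteq u'\,a'[n']\,\#v'\sqsubseteq x'[n']$. Its second gives $x[n]\sqsubseteq x'[n']$.

The lemma follows by induction on the number of steps computing $V(x',n')$. If $x'$ is terminal, so is $x$. Otherwise, by (4), one of the pairs $(x,n)$ and $(x[n],n+1)$ is below $(x'[n'],n'+1)$, and both have value $V(x,n)$ when defined. ∎

**Storing words of words.** Our process has four untimed lossy self-loops, called *registers*. Registers $s$ and $t$ hold words of $X_1$, and registers $n_1$ and $n_2$ hold numbers in unary. A fifth, timed, self-loop holds a word of $X_2$, whose letters we call *items*.

To *push* $\langle a\rangle$, the process lets a positive time pass. It then sends a header followed by the letters of $a$, all at one instant. To *pop*, it lets a positive time pass and receives a header of age exactly $1$. At the same instant it receives some letters, each of age exactly $1$. The item $\#_2$ and an end marker are represented by special headers. One clock suffices for all this.

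The *content* of the timed queue is the sequence of headers present, each with the letters of the same age. At most one header is sent per instant. So losses decrease the content in the order of $X_2$, and a pop returns a subword of a single stored item.

Conversely, every loss-free FIFO sequence of pushes and pops can be timed. Perform each push strictly after the previous operation, but less than one time unit after the push of the oldest stored item. Perform each pop exactly one time unit after its push.

To *sweep* a queue, the process writes an end marker and reads until the marker returns. What it reads is below the old content. The new content is below what it wrote after the marker.

**Patterns.** A *pattern* is an expression built from letters and the variables $s,t$ by concatenation, brackets $\langle\cdot\rangle$, and powers with exponent $n_j+1$. Powers with the same $j$ may not be nested. The value $E(\kappa)$ of a pattern is monotone in the register valuation $\kappa$.

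The process *streams* a pattern from left to right, as follows.

- For a constant, it emits that constant.
- For $s$ or $t$, it sweeps the register, emitting and rewriting each letter.
- For $E^{n_j+1}$, it streams $E$ once and then sweeps $n_j$. For each token read, it rewrites the token and streams $E$ again.

Streaming can only decrease the registers. Let $\kappa$ and $\kappa'$ be the valuations before and after, and let $z$ be the word emitted. Induction on $E$ gives
$$E(\kappa')\sqsubseteq z\sqsubseteq E(\kappa),\tag{5}$$
with equalities if nothing is lost. For a power, the number of tokens read lies between $\kappa'(n_j)$ and $\kappa(n_j)$, and the inner streams do not touch $n_j$.

The process *writes* $E$ by pushing the emitted items. It *reads* $E$ by popping exactly the emitted items.

Every step $x\mapsto x[n]$ in $X_2$ has the form $uLv\mapsto uRv$, where $u$ has no $\#_2$, the variable $s$ has no $\#_1$, and $(L,R)$ is one of the following pairs of patterns:
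$$(\#_2,\ \varepsilon)\text{ with $u$ empty},\qquad(\langle s\rangle\#_2,\ \#_2^{\,n_2+1}\langle s\rangle),\qquad(\langle A\rangle\#_2,\ \langle A'\rangle^{n_2+1}\#_2\langle A\rangle).$$
In the last pair, $(A,A')$ is one of
$$(\#_1t,\ t),\qquad(s\,0\,\#_1t,\ s\,\#_1^{\,n_1+1}\,0\,t),\qquad(s\,i\,\#_1t,\ s\,(i-1)^{n_1+1}\#_1\,i\,t)\quad(1\le i\le k).$$
Conversely, every instance of these forms is a step.

**Forward and backward steps.** A *forward step* chooses a pair $(L,R)$ and sweeps the timed queue once. During the sweep it does the following.

1. It copies a word $u$ of items other than $\#_2$, using $s$ as temporary storage. For the first pair, $u$ is empty.
2. It clears $s$ and $t$ and fills them with guessed words, with no $\#_1$ in $s$.
3. It reads $L$, and then writes $R$.
4. It copies the remaining items $v$.

It then increments $n_1$ and $n_2$. A *backward step* first decrements $n_1$ and $n_2$, and then performs the same sweep with $L$ and $R$ exchanged. Without losses, these procedures realise every step $(x,n)\mapsto(x[n],n+1)$ and its inverse.

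Neither procedure can increase $V$, whatever is lost. Suppose that a forward step leads from $(x,n)$ to $(y,n')$. Let $\kappa$ be the valuation between reading and writing, with parameter $\hat n$. By (5),
$$uL(\kappa)v\sqsubseteq x,\qquad\hat n\le n,\qquad y\sqsubseteq uR(\kappa)v,\qquad n'\le\hat n+1.$$
Lemma 12 gives
$$V(y,n')\le V(uR(\kappa)v,\hat n+1)=V(uL(\kappa)v,\hat n)\le V(x,n).$$
For a backward step we have instead $uR(\kappa)v\sqsubseteq x$, $\hat n+1\le n$, $y\sqsubseteq uL(\kappa)v$ and $n'\le\hat n$. The same conclusion follows.

*Proof of the lower bound in Theorem 2.* Take a Turing machine working in time $F_\Omega$, and an input. In polynomial time we construct a number $m$, in unary, and an automaton $\mathcal Q$ with one perfect queue. The automaton halts with empty queue exactly when the machine accepts, and it then does so with at most $F_\Omega(m)$ letters in its queue.

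Put $k=m+1$. Our process runs the following program.

1. Store $x_0$ and the parameter $(m,m)$.
2. Perform any number of forward steps.
3. Sweep and copy the timed queue, refusing $\#_2$. Its content is now terminal.
4. Clear $s$ and simulate $\mathcal Q$ with $s$ as its queue, until $\mathcal Q$ reaches its halting state. Take a token from $n_1$ for each enqueue, and return one for each dequeue.
5. Perform any number of backward steps.
6. Read $x_0$ from the timed queue and $m$ tokens from each of $n_1,n_2$. Reset the clock and accept.

If the machine accepts, the loss-free execution succeeds, because Lemma 11 provides enough tokens.

Conversely, take an accepting run. Phases 2, 3 and 5 do not increase $V$. In phase 4 the timed queue is terminal, so $V=n_1$. This value decreases by at least the number of enqueues minus the number of dequeues, which is nonnegative.

Phase 6 and Lemma 12 show that $V$ has not decreased overall. Hence phase 4 has as many dequeues as enqueues. Register $s$ then loses nothing and ends empty, so the simulation of $\mathcal Q$ is exact and the machine accepts. ∎

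## A Appendix

### A.1 Missing proof for Sec. 5

*Proof of Lemma 7.* First consider runs without zero tests. Let $\eta$ pass through configurations $c_0,\dots,c_m$ by transitions $t_1,\dots,t_m$. Write $\eta\trianglelefteq\eta'$ if
$$\eta'=\zeta_0t_1\zeta_1\cdots t_m\zeta_m,$$
where each $\zeta_i$ leads from $c_i+u_i$ to $c_i+u_{i+1}$, for nonnegative vectors $u_0,\dots,u_{m+1}$. This says that the steps embed and that the endpoints increase, so $\trianglelefteq$ is a wqo.

Two extensions $\eta',\eta''$ of $\eta$ can be merged by placing $\zeta_i'\zeta_i''$ in the $i$-th gap. The result extends $\eta$, and its offsets at the endpoints are the sums of the two given offsets.

We may assume that accepting runs end with a zero test. Such a run is a sequence of *blocks*, each consisting of a run without zero tests followed by one zero test. Order blocks by $\trianglelefteq$ and equality of the test. Order accepting runs by embedding of their sequences of blocks. This is again a wqo.

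Let $\xi',\xi''$ both extend $\xi$. At block boundaries the first counter is zero, so all offsets there vanish on it. Adding a nonnegative vector that vanishes on the first counter preserves the legality of any run. We can therefore merge corresponding blocks as above, and concatenate the extra blocks of $\xi'$ and $\xi''$ in each gap.

The result is an accepting extension of $\xi$, and its output contains that of $\xi''$ as a subword. Its number of letters $\tau$ is $|\xi'|_\tau+|\xi''|_\tau-|\xi|_\tau$.

Choose finitely many accepting runs such that every accepting run extends one of them. Let $b\ge1$ bound their numbers of letters $\tau$. For each of them that has an extension with more letters $\tau$, fix one such extension. Let $\pi$ be the product of the excesses.

A run with more than $b$ letters $\tau$ extends a chosen run for which an extension was fixed. Merging it repeatedly with that extension adds exactly $\pi$ letters $\tau$. ∎

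### A.2 Missing proof for Sec. 6

*Proof of Lemma 9.* A *type* is a finite disjoint sum of finite products of orders $B^*$, where each $B$ is a type. The empty product is a singleton, so $\Gamma$ is a type. Using the natural sum and product of ordinals, put
$$o\Big(\sum_i\prod_jB_{ij}^*\Big)=\bigoplus_i\bigotimes_j\omega^{\omega^{o(B_{ij})}}.$$
Then $o((\Gamma^*)^*)=\omega^{\omega^{\omega^{\omega^{|\Gamma|}}}}<\omega^\Omega$.

For $x\in A$ we define a type $A/x$ and a map from $\{y\in A:x\not\sqsubseteq y\}$ to $A/x$. The map reflects the order, meaning that comparable images come from elements comparable in the same direction. It does not increase the maximal length of the words in an element.

- For $A=B^*$ and $x=b_1\cdots b_m$, put
$$A/x=\sum_{0\le i<m}(B/b_1)^*\times B\times(B/b_2)^*\times\dots\times B\times(B/b_{i+1})^*.$$
The map matches $x$ greedily in $y$. It records the $i$ matched letters and the factors around them, whose letters it maps recursively.
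- For a product, $y$ fails to dominate $x$ in some coordinate. Take the sum, over all coordinates, of the product with that factor replaced by its residual.
- For a sum, replace the summand containing $x$ by its residual.

We distribute products over sums to obtain a type again.

We have $o(A/x)<o(A)$ by induction. For $B^*$, every factor has ordinal below $\omega^{\omega^{o(B)}}$, and the ordinals below this one are closed under $\oplus$ and $\otimes$. For a product, each new summand has smaller ordinal. The ordinal of a product is a power of $\omega$, so their natural sum is smaller too. The case of a sum is immediate.

Starting from $A_0=(\Gamma^*)^*$, stars are never nested more than twice. Hence the size of $A/x$ is bounded by a fixed elementary function of the size of $A$ and the word lengths in $x$.

Take the residual by $x_0$, map the rest of the bad sequence into it, and repeat. The mapped sequences remain bad. This gives types with $o(A_0)>o(A_1)>\cdots$, at least one for each element of the sequence. For a suitable elementary $G$ with $G(x)>x$, the size of $A_i$ is at most $G^i(G(n))$. This also bounds every coefficient occurring, hereditarily, in the Cantor normal form of $o(A_i)$.

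We apply the length function theorem of [25, Theorem 3.3]. It states that a descending sequence below $\alpha$, with coefficients bounded by $G^i(N)$ at position $i$, has length at most the Cichoń value $G_\alpha(N)$, provided $N$ bounds the coefficients of $\alpha$. For $\alpha=\omega^\Omega$, this value is at most the Hardy value $G^{\omega^\Omega}(N)=F_{G,\Omega}(N)$. Take $N=G(n)$. ∎

### A.3 Missing proof for Sec. 8

*Proof of Lemma 11.* Put $o(i)=i$ on $X_0$. For a word $u\in X_j$, let $\beta(u)$ be the ordinal sum, from left to right, of $\omega^{o(a)}$ over its letters $a\ne\#$. If $u_1,\dots,u_r$ are the prefixes of $x$ that precede the successive occurrences of $\#$, put
$$o(x)=\omega^{\beta(u_r)}+\dots+\omega^{\beta(u_1)}.$$
This is in Cantor normal form, and $o(x)=0$ exactly when $x$ is terminal.

We claim that $o(x[n])<o(x)$, and that $o(x[n])\ge o(x)(l)$ when $n=(l,l)$. This is clear in $X_0$. In $X_j$ we use induction on $j$ and consider the three rules.

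- For $x=\#v$, we have $o(x)=o(v)+1$.
- For $x=ua\#v$ with $a$ terminal, the last term $\omega^{\beta(u)+1}$ becomes $\omega^{\beta(u)}(n_j+1)$. The other terms are unchanged.
- For $x=ua\#v$ with $a$ non-terminal, the last exponent $\beta(u)+\omega^{o(a)}$ becomes $\beta(u)+\omega^{o(a[n])}(n_j+1)$, which is smaller. The other exponents are unchanged, because $\omega^{o(a)}$ absorbs the inserted terms. For $n=(l,l)$, the new exponent is at least $\beta(u)+(\omega^{o(a)})(l)\ge(\beta(u)+\omega^{o(a)})(l)$.

The claim follows, and with it termination.

Next we show $V(x,(l,l))\ge H^{o(x)}(l)$ by induction on $\alpha=o(x)$. The case $\alpha=0$ is clear. The fundamental sequences have the Bachmann property [24]: if $\alpha(l)<\delta<\alpha$, then $\alpha(l)\le\delta(l')$ for every $l'$.

By the claim, the ordinals along the computation from $(x,(l,l))$ therefore cannot skip $\alpha(l)$. They reach it after some $i\ge1$ steps. The induction hypothesis gives
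$$V(x,(l,l))\ge H^{\alpha(l)}(l+i)\ge H^{\alpha(l)}(l+1)\ge H^\alpha(l).$$

Finally, $o(k\#_1)=\omega^{\omega^k}$, so $o(x_0)=\omega^{\omega^{\omega^{\omega^k}}}$. For $k=m+1$ this ordinal is $\omega^{\Omega(m)}$. Hence $V(x_0,(m,m))\ge F_{\Omega(m)}(m)=F_\Omega(m)$. ∎
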